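\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts,mathrsfs}
\usepackage{hyperref}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\integers}{\mathbb{Z}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\CLogic}{\mathrm{C}}
\newcommand{\FPC}{\mathrm{FPC}}
\newcommand{\THR}{\mathrm{TH}}
\newcommand{\cls}{\mathscr{C}}
\newcommand{\symcirc}{\mathrm{s}_{\cls}}
\newcommand{\symlp}{\mathrm{lp}_{\cls}}
\newcommand{\vars}{\mathrm{w}_{\cls}}
\newcommand{\sizevars}{\mathrm{sw}_{\cls}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ar}{ar}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{{\bf Symmetric Linear Programs, Threshold Circuits\\
and Counting Logic: A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
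\maketitle

\begin{abstract}
Atserias, Dawar and Ochremiak proved that symmetric linear programs,
symmetric threshold circuits and counting logic recognize classes of
finite structures at polynomially related cost, for all sizes up to
$2^{n^{1-\epsilon}}$. We give a short proof of their theorem. In one
direction, a threshold gate is simulated with one auxiliary variable
per wire. In the other, a linear program is folded along the partition
computed by colour refinement. This puts it in a canonical order,
where any polynomial-time algorithm can solve it. The group theory
reduces to one lemma with an elementary proof. We quote only two
results: linear programming is in polynomial time, and polynomial time
has polynomial-size circuits.
\end{abstract}

\section{Introduction} \label{sec:introduction}

Linear programming is a standard way to attack a combinatorial
problem, and it is natural to ask how large a linear program (LP) for
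a given problem must be. Auxiliary variables make this question hard,
because a polytope with exponentially many facets can be the
projection of a polytope with few, called a \emph{lift}.
Yannakakis~\cite{Yannakakis} obtained exponential lower bounds for the
perfect matching and travelling salesman polytopes by assuming that
the lift is \emph{symmetric}, so that renaming the vertices of the
graph only permutes the variables and the constraints.

One can ask less of an LP than to describe a convex hull. An LP
\emph{recognizes} a class of graphs if, once the adjacency matrix of a
graph is substituted for its input variables, it is feasible exactly
when the graph is in the class. Atserias, Dawar and
Ochremiak~\cite{ADO} determined what symmetric LPs can do in this
sense. Up to size $2^{n^{1-\epsilon}}$, they are polynomially
equivalent to the symmetric threshold circuits of Anderson and
Dawar~\cite{AD}, and size $n^{\Theta(k)}$ corresponds to sentences of
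counting logic with $\Theta(k)$ variables and size $n^{\Theta(k)}$.
This explains why perfect matching is recognized by symmetric LPs of
polynomial size while Hamiltonicity is not.

The proof in~\cite{ADO}, which is the only one we know, is long in
both directions.\footnote{Our comparisons and numbering refer to the
arXiv version of~\cite{ADO}.} To simulate a threshold gate, it
extracts the binary digits of a sum with a chain of truncated parity
polytopes. To pass from an LP to logic, it makes the LP rigid by an
iterative procedure and finds small supports, using a theorem on
subgroups of small index~\cite[Theorem~5.2B]{DM} and a theorem of
Liebeck~\cite{Liebeck} on graphs with alternating automorphism group.
It then interprets the LP in the input structure, applies the theorem
of Anderson, Dawar and Holm~\cite{ADH} that linear programming is
definable in fixed-point logic with counting ($\FPC$), and unfolds the
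resulting fixed-point formula.

We prove the same theorem without parity polytopes, without $\FPC$,
and without those three theorems. A threshold gate becomes one line of
inequalities, because the product of a bit and a number in $[0,1]$ can
be enforced linearly. In the other direction the main tool is the fact
that averaging over an equitable partition preserves feasibility. We
use it twice. The first use replaces rigidity in a single step. The
second, with the partition found by colour refinement, gives an LP
whose rows and columns are ordered, and an ordinary Boolean circuit
can solve that LP. Liebeck's theorem is avoided by using only even
permutations, which already connect any two short tuples of the same
equality type. The one fact about subgroups that remains is proved
from scratch.

Most of the ingredients have earlier sources. The cycle of
translations, the averaging over automorphisms that fix the input, and
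the naming of variables by tuples come from~\cite{ADO}. Simulating a
circuit gate by gate goes back to~\cite{Yannakakis}. Our gate is an
instance of the disjunctive formulation of Balas~\cite{Balas}, and
also of the linearization of Sherali and Adams~\cite{SA}. An
unpublished construction of Pakusa, reported in~\cite{ADO}, also draws
on the latter; we have not seen it. Reducing an LP along an equitable
partition is due to Grohe, Kersting, Mladenov and Selman~\cite{GKMS},
and Chen et al.~\cite{Chen} show in the same vein that LPs not
distinguished by colour refinement agree on feasibility. Folding an LP
along an ordered partition is also the idea of~\cite{ADH}, where the
partition is found by interleaving refinement with the ellipsoid
method. Ordering colour classes in counting logic is
standard~\cite{IL,Otto}. Supports for the alternating group appear
in~\cite{Yannakakis,DW}. Our subgroup lemma is a weak form
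of~\cite[Theorem~5.2B]{DM}, and its proof starts from Bochert's
commutator argument (see~\cite[Section~3.3]{DM}). Our contribution is
to combine these ideas into a short proof.

Section~\ref{sec:preliminaries} fixes the definitions.
Section~\ref{sec:circuits} turns circuits into LPs, and
Section~\ref{sec:logic} turns LPs into sentences.
Section~\ref{sec:results} closes the cycle and records two
consequences that hold at all sizes.

\section{Preliminaries} \label{sec:preliminaries}

We write $[n]=\{1,\ldots,n\}$, and logarithms are binary. For a
statement $\phi$, the number $[\phi]$ is $1$ if $\phi$ is true and $0$
otherwise.

\subsection{Group actions}

The symmetric and alternating groups on a set $X$ are $\Sym_X$ and
$\Alt_X$, or $\Sym_n$ and $\Alt_n$ if $X=[n]$. For $X\subseteq[n]$ we
regard them as subgroups of $\Sym_n$ that fix every point outside $X$.
Permutations act on tuples componentwise. Two tuples $a,b\in[n]^m$
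have the same \emph{equality type} if $a_i=a_j\Leftrightarrow b_i=b_j$
for all $i,j$. In that case some permutation maps $a$ to $b$. If
$m\leq n-2$ it can be taken to be even, since we may compose it with a
transposition of two points outside $b$.

\subsection{Logic and structures}

Fix a finite non-empty relational vocabulary $L$ with arities between
$1$ and $r$. Implicit constants may depend on $L$. Let $L(n)$ be the
set of pairs $(R,a)$ with $R\in L$ and $a\in[n]^{\ar(R)}$, on which
$\Sym_n$ acts through $a$. We identify $L$-structures on $[n]$ with
vectors $x\in\{0,1\}^{L(n)}$. Classes of structures are closed under
isomorphism.

The logic $\CLogic^k$ consists of the formulas in at most $k$
variables that are built from atoms by $\neg$, $\wedge$ and the
quantifiers $\exists^{\geq m}$ (``there are at least $m$''). As
in~\cite{ADO}, the \emph{size} of a formula counts its subformulas. A
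subformula that occurs several times is counted once.

\subsection{Linear programs}

Let a group $G$ act on a finite set $U$. An \emph{LP lift} is a finite
non-empty set $V$ of rational linear inequalities in input variables
$(x_u)_{u\in U}$ and auxiliary variables $(y_w)_{w\in W}$. It
\emph{recognizes} the set of all $x\in\{0,1\}^U$ that extend to a real
solution $(x,y)$. Its \emph{size} is $(|U|+|W|+1)|V|\beta$, where
$\beta$ is the largest bit length of a numerator or denominator in it.
It is \emph{$G$-symmetric} if for each $\pi\in G$ there is a
$\sigma\in\Sym_W$ such that substituting $x_u\mapsto x_{\pi u}$ and
$y_w\mapsto y_{\sigma w}$ permutes the inequalities. We say
\emph{$L$-symmetric} when $U=L(n)$ and $G=\Sym_n$. Such a lift has
size at least $n$.

\begin{remark}
Like~\cite{ADO}, we let symmetries permute the constraints. Asking
only that they preserve the solution set $P$ changes sizes at most
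polynomially. If $P$ is empty, use $0\leq-1$. Otherwise, let $z_0$ be
the point of the affine hull of $P$ nearest to the origin, and let
$\Pi$ be the orthogonal projection onto the linear space parallel to
that hull. Then $P$ is described by the equations $z-\Pi z=z_0$ and by
one inequality $a^{\mathrm T}z\leq\alpha$ per facet, which is unique
if we require $\Pi a=a$ and $\|a\|_\infty=1$. This description depends
only on $P$, so any coordinate permutation that preserves $P$ permutes
its constraints. It has polynomial size, because there are at most
$|V|$ facets and its coefficients come from the given ones by Gaussian
elimination~\cite[Chapters~3 and~8]{Schrijver}.
\end{remark}

\subsection{Boolean circuits}

A \emph{threshold circuit} is a directed acyclic graph with one output
gate. Its sources are labelled by inputs $x_u$ with $u\in U$. Its
other gates are NOT, AND, OR or $\THR_{m,t}$, which outputs $1$ when
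at least $t$ of its $m$ inputs are $1$. Its \emph{size} is the number
of gates. It is \emph{$G$-symmetric} if for each $\pi\in G$ some
permutation of the gates preserves the wires, the gate types and the
output, and maps sources labelled $x_u$ to sources labelled
$x_{\pi u}$. Constants are available symmetrically, since
$\THR_{|U|,0}$ applied to all the inputs is $1$. An $L$-symmetric
circuit has at least $n$ gates, because every orbit in $L(n)$ has at
least $n$ elements.

We use two results without proof. The first is Khachiyan's
theorem~\cite{Khachiyan}: given an integer matrix $M$ and an integer
vector $b$ in binary, one can decide in polynomial time whether
$My\leq b$ has a real solution. The second is that a function
computable in polynomial time has, for each input length, a circuit of
polynomial size made of NOT gates and binary AND
gates~\cite[Chapter~6]{AB}. Neither result involves symmetry.

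\section{From Circuits to LPs} \label{sec:circuits}

The aim of this section is the following translation.

\begin{lemma} \label{lem:circuits}
For every $G$-symmetric threshold circuit of size $s$ with inputs
indexed by $U$, some $G$-symmetric LP lift of size $(s+|U|)^{O(1)}$
recognizes the same set.
\end{lemma}

\subsection{Threshold gates}

For a gate $\THR_{m,t}$ with inputs $a_1,\ldots,a_m$ and output $y$,
we take new variables $z_1,\ldots,z_m$ and the inequalities
\begin{equation} \label{eq:gate}
0\leq z_e\leq y,\quad\;
0\leq a_e-z_e\leq 1-y,\quad\;
\sum_e z_e\geq ty,\quad\;
\sum_e (a_e-z_e)\leq (t-1)(1-y),
\end{equation}
where $e$ ranges over $[m]$ and $m\geq1$.

\begin{lemma} \label{lem:gate}
For $a\in\{0,1\}^m$, the system~\eqref{eq:gate} has exactly one
solution, and in it $y=\THR_{m,t}(a)$.
\end{lemma}

\begin{proof}
The first two groups of inequalities hold if and only if
$0\leq y\leq1$ and $z_e=a_ey$ for all $e$. Indeed, they force $z_e=0$
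when $a_e=0$, and $z_e=y$ when $a_e=1$. With $h=\sum_ea_e$, the last
two inequalities then read
\[
(h-t)\,y\geq0 \qquad\text{and}\qquad (h-t+1)(1-y)\leq0 .
\]
If $h\geq t$, the first holds and the second says $y=1$. If
$h\leq t-1$, the second holds and the first says $y=0$.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Lemma~\ref{lem:circuits}]
AND and OR are threshold gates, and we may assume $0\leq t\leq m+1$ in
every $\THR_{m,t}$. Take a variable $y_g$ for each gate $g$ and a
variable $z_e$ for each wire $e$ that enters a threshold gate. Impose
$y_g=x_u$ if $g$ is a source labelled $x_u$, and $y_g=1-y_{g'}$ if $g$
negates $g'$. At each threshold gate impose~\eqref{eq:gate}, with
$a_e$ the variable of the gate where $e$ starts. For Boolean $x$,
Lemma~\ref{lem:gate} and induction show that these constraints have a
unique solution, in which $y_g$ is the value of $g$. Finally, impose
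$y_g=1$ at the output. This LP recognizes the same set as the circuit
and has polynomial size. A symmetry of the circuit permutes gates and
wires, and with them the variables and the constraints.
\end{proof}

\section{From LPs to Logic} \label{sec:logic}

We now prove the harder translation.

\begin{lemma} \label{lem:logic}
Let $n$ be large enough, let $P$ be an $L$-symmetric LP lift of size
$s\leq2^{n/256}$ for structures with $n$ elements, and put
\[
k=\max\left\{r,\;
\left\lceil\frac{4\log s}{\log n-\log\log s}\right\rceil\right\}.
\]
Then, among structures with $n$ elements, the class recognized by $P$
is defined by a sentence of $\CLogic^{2k}$ of size $n^{O(k)}$.
\end{lemma}

Fix such $P$, $s$ and $k$, and write $U=L(n)$. Since $s\geq n$ is
large and the denominator above is at least $8$, we have
\begin{equation} \label{eq:parameters}
k\leq\log s\leq\frac{n}{256}
\qquad\text{and}\qquad
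n^k\geq\binom nk\geq\Bigl(\frac{n}{\log s}\Bigr)^k\geq s^4>4s^3 .
\end{equation}

It is convenient to index rows and columns by the same set. A
\emph{system} with index set $I$ consists of
$M\in\integers^{I\times I}$, $B\in\integers^{I\times U}$ and
$c\in\integers^I$. It \emph{accepts} $x\in\{0,1\}^U$ if
$My\leq Bx+c$ has a real solution $y$. An \emph{automorphism} is a
pair $(\pi,\sigma)\in\Sym_n\times\Sym_I$ such that
\[
M_{\sigma i,\sigma j}=M_{ij},\qquad
B_{\sigma i,\pi u}=B_{iu},\qquad
c_{\sigma i}=c_i
\qquad\text{for all $i,j\in I$ and $u\in U$.}
\]
To turn $P$ into a system, let $I$ be the disjoint union of $V$ and
$W$, pad with zeros, and multiply everything by the product of all
denominators. Then $|I|\leq s$, the entries have $O(s)$ bits, and
every $\pi\in\Sym_n$ occurs in an automorphism.

In Subsection~\ref{sec:folding} we make $\Sym_n$ act on $I$, and in
Subsection~\ref{sec:supports} we replace the indices by tuples.
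Subsection~\ref{sec:refinement} puts the system in order, and
Subsection~\ref{sec:translation} expresses this process in counting
logic.

\subsection{Folding} \label{sec:folding}

Let $M\in\reals^{I\times I}$ and $b\in\reals^I$. A partition of $I$ is
\emph{equitable} for $(M,b)$ if $b$ is constant on each class and, for
any classes $D$ and $E$, the $D\times E$ block of $M$ has constant row
sums and constant column sums. We write $M(D,E)$ for the sum of this
block and $b(D)$ for $\sum_{i\in D}b_i$. The next lemma is essentially
from~\cite{GKMS}.

\begin{lemma} \label{lem:folding}
Given an equitable partition, $My\leq b$ is feasible if and only if
the \emph{folded} LP
\[
\sum_E M(D,E)\,z_E\leq b(D)\qquad\text{for every class $D$}
\]
is feasible.
\end{lemma}

\begin{proof}
If $My\leq b$, let $z_E$ be the mean of $y$ on $E$. Each column of the
$D\times E$ block sums to $M(D,E)/|E|$, so adding the inequalities in
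$D$ gives the folded inequality for $D$. Conversely, given $z$, put
$y_j=z_E$ for $j\in E$. Each row of the block sums to $M(D,E)/|D|$, so
every inequality in $D$ becomes the folded one divided by $|D|$.
\end{proof}

Let $\Gamma$ be the automorphism group of our system, and let
$\Gamma_0$ be the kernel of the projection $\Gamma\to\Sym_n$. The
elements of $\Gamma_0$ preserve $M$ and each vector $Bx+c$, so the
orbits of $\Gamma_0$ on $I$ are equitable for $(M,Bx+c)$, whatever $x$
is. Take these orbits as the new indices, and sum $M$, $B$ and $c$
over them. By Lemma~\ref{lem:folding}, the new system accepts the same
inputs. Since $\Gamma_0$ is normal, $\Gamma/\Gamma_0\cong\Sym_n$
permutes the orbits, and it preserves the sums. We may therefore
assume from now on that \emph{$\Sym_n$ acts on $I$ by automorphisms}.
We still have $|I|\leq s$ and entries of $O(s)$ bits.

\subsection{Bounded supports} \label{sec:supports}

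The stabilizer of an element of $I$ has index at most $s$ in $\Sym_n$.
By~\eqref{eq:parameters}, the following lemma applies to it.

\begin{lemma} \label{lem:supports}
Let $H\leq\Sym_n$ have index at most $s$, and let $1\leq k\leq n/3$
satisfy $\binom nk>4s^3$. Then $\Alt_X\leq H$ for some $X\subseteq[n]$
with $|X|>n-k$.
\end{lemma}

\begin{proof}
Join two points of $[n]$ by an edge if some $3$-cycle in $H$ moves
both. We show that this graph has few components, that one of them is
large, and that $H$ contains its alternating group.

Call $Y\subseteq[n]$ \emph{free} if $H\cap\Sym_Y=\{\id\}$. The
elements of $\Sym_Y$ then lie in distinct cosets of $H$, so
$2^{|Y|}\leq2\,|Y|!\leq2s$. Let $Y$ be a maximal free set, and let $Z$
be a maximal free subset of $[n]\setminus Y$. For $a\notin Y\cup Z$,
maximality gives $g\in H\cap\Sym_{Y\cup\{a\}}$ and
$h\in H\cap\Sym_{Z\cup\{a\}}$ that both move $a$. On $Z\cup\{a\}$, the
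permutation $g$ agrees with the transposition $\tau=(a\;\,g(a))$.
Hence $ghg^{-1}=\tau h\tau$, and
\[
ghg^{-1}h^{-1}=\tau\cdot h\tau h^{-1}=(a\;\,g(a))\,(h(a)\;\,g(a))
\]
is a $3$-cycle in $H$ that joins $a$ to $g(a)\in Y$. Thus every
component meets $Y\cup Z$, and at most $2^{|Y|+|Z|}\leq4s^2$ sets are
unions of components.

The group $H$ permutes the components. A union $X$ of components
therefore has at most $4s^2$ images under $H$, and at most $4s^3$
under $\Sym_n$. So $\binom n{|X|}<\binom nk$, which means that $|X|<k$
or $|X|>n-k$. If all components had fewer than $k$ points, then adding
them one at a time would give a union of size between $k$ and
$2k\leq n-k$. Hence some component $X$ has more than $n-k$ points.

Some $3$-cycle of $H$ acts within $X$, so there is a maximal
$X'\subseteq X$ with $|X'|\geq3$ and $\Alt_{X'}\leq H$. Suppose
$X'\neq X$. By connectivity, a $3$-cycle $g\in H$ maps some $a\in X'$
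to some $a'\in X\setminus X'$. Put $X''=X'\cup\{a'\}$. Either
$g\in\Alt_{X''}$, or $a$ is the only point of $X'$ that $g$ moves, and
then $g$ conjugates a $3$-cycle $(a\;b\;b')\in\Alt_{X'}$ to
$(a'\;b\;b')$. In both cases $H\cap\Alt_{X''}$ is transitive on $X''$
and contains the point stabilizer $\Alt_{X'}$. It is then all of
$\Alt_{X''}$, contrary to maximality.
\end{proof}

For each $p\in I$ we can therefore choose a tuple $a_p$ of $k$
distinct points such that every even permutation that fixes $a_p$ also
fixes $p$. Since $\Alt_n$ is transitive on tuples of $k$ distinct
points, the rule
\[
\rho(p,\pi a_p)=\pi p\qquad(\pi\in\Alt_n)
\]
defines $\rho(p,a)\in I$ for every such tuple $a$. The map $\rho$ is
onto, and $\rho(p,\pi a)=\pi\rho(p,a)$ for even~$\pi$.

Form a system with index set $J=I\times[n]^k$ by copying entries
along~$\rho$. That is, the new $M_{ij}$, $B_{iu}$ and $c_i$ are the old
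$M_{\rho(i),\rho(j)}$, $B_{\rho(i),u}$ and $c_{\rho(i)}$, and they are
zero where $\rho$ is undefined. This only repeats rows, replaces each
variable by a sum of copies, and adds zero rows and columns, so the
same inputs are accepted. The new entries do not change when an even
permutation is applied to all their tuples, and $k+r\leq2k\leq n-2$.
Consequently:
\begin{equation} \label{eq:types}
\parbox{.85\textwidth}{for fixed $p,q\in I$ and $R\in L$, the entries
$M_{(p,a),(q,a')}$, $B_{(p,a),(R,a')}$ and $c_{(p,a)}$ depend only on
the equality type of $(a,a')$, or of $a$ in the last case.}
\end{equation}

\subsection{Colour refinement} \label{sec:refinement}

Let $N=|J|$ and fix an input $x$. We define colourings
$\chi_t:J\to\{0,\ldots,N-1\}$, starting from $\chi_0=0$. Below, $i$
and $j$ range over $J$, the colours $d$ and $e$ range over
$\{0,\ldots,N-1\}$, and lists of integers are compared
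lexicographically.
\begin{align}
b_i&=c_i+\sum_{u\in U}B_{iu}\,x_u, \label{eq:first}\\
\lambda_t(i)&=\Bigl(\chi_t(i),\;b_i,\;
 \Bigl(\sum_j[\chi_t(j)=d]\,M_{ij}\Bigr)_{d},\;
 \Bigl(\sum_j[\chi_t(j)=d]\,M_{ji}\Bigr)_{d}\Bigr),\\
\chi_{t+1}(i)&=\sum_j\,[\lambda_t(j)<\lambda_t(i)],\\
\bar M_{de}&=\sum_i\sum_j\,[\chi_N(i)=d]\,[\chi_N(j)=e]\,M_{ij},
\qquad
\bar b_d=\sum_i\,[\chi_N(i)=d]\,b_i. \label{eq:last}
\end{align}

\begin{lemma} \label{lem:refinement}
The system accepts $x$ if and only if $\bar Mz\leq\bar b$ is feasible.
\end{lemma}

\begin{proof}
Two indices get the same colour under $\chi_{t+1}$ exactly when they
have the same list $\lambda_t$. So each partition into colour classes
refines the previous one, and it equals the previous one exactly when
that one is equitable for $(M,b)$. Fewer than $N$ proper refinements
are possible, so the partition given by $\chi_N$ is equitable. Apart
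from zero rows and columns for unused colours, $\bar Mz\leq\bar b$ is
its folded LP. Apply Lemma~\ref{lem:folding}.
\end{proof}

The rows and columns of $\bar M$ are indexed by numbers. We can
therefore write down the folded LP as a string without ordering the
input structure.

\subsection{From sums to counting logic} \label{sec:translation}

\begin{proof}[Proof of Lemma~\ref{lem:logic}]
We write formulas for the bits of the quantities
in~\eqref{eq:first}--\eqref{eq:last}. By~\eqref{eq:parameters}, both
$s$ and $N$ are $n^{O(k)}$. All integers involved, including partial
sums, thus fit in $\ell=n^{O(k)}$ bits in two's complement.

We use $2k$ variables, $\xi=(\xi_1,\ldots,\xi_k)$ and
$\eta=(\eta_1,\ldots,\eta_k)$. A \emph{term} is a list of formulas in
these variables. Given a structure on $[n]$ and an assignment, its
value is the string of their truth values. A quantity indexed by
$i=(p,\xi)$ is represented by one term for each $p\in I$, with free
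variables among $\xi$. A quantity indexed by $i=(p,\xi)$ and
$j=(q,\eta)$ is represented by one term for each pair $p,q$. Whenever
we create a formula, we also create its copy with $\xi$ and $\eta$
interchanged throughout. This only doubles the total number of
subformulas, and it lets us exchange the roles of $i$ and $j$. Each of
the following steps creates $n^{O(k)}$ new subformulas.

\begin{enumerate}
\item \emph{Entries.} By~\eqref{eq:types}, each bit of an entry of
$M$, $B$ or $c$ is a disjunction of at most $n^{2k}$ equality types.
An index $u\in U$ is written $(R,(\eta_1,\ldots,\eta_{\ar(R)}))$, and
$x_u$ is then an atomic formula.

\item \emph{Polynomial-time functions.} To apply such a function to
$n^{O(k)}$ bits that already have formulas, take a polynomial-size
circuit for it and read each gate as a connective. Each gate
contributes one subformula. A constant bit is a true or false
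sentence.

\item \emph{Sums over one variable.} Let the term
$F=(F_0,\ldots,F_{\ell-1})$ represent an integer, and let $\omega_h$
be the weight of bit $h$. Thus $\omega_h=2^h$, except that
$\omega_{\ell-1}=-2^{\ell-1}$. For any of our variables $\zeta$,
\begin{equation} \label{eq:sum}
\sum_{\zeta\in[n]}F=\sum_{h=0}^{\ell-1}\omega_h\sum_{m=1}^n\,
[\exists^{\geq m}\zeta\,F_h].
\end{equation}
The right-hand side is a polynomial-time function of the truth values
of $n\ell$ formulas in which $\zeta$ is bound, so step~2 gives a term
for it.
\end{enumerate}

To sum over $j=(q,\eta)$, apply step~3 to $\eta_1,\ldots,\eta_k$ in
turn for each $q$, and add the $|I|$ results by step~2. Sums over $i$
and over $u$ are treated in the same way. All other operations
in~\eqref{eq:first}--\eqref{eq:last} are additions, products and
comparisons, which fall under step~2. There are $n^{O(k)}$ choices of
$t,d,e,p,q$, so $n^{O(k)}$ steps give \emph{sentences} for all bits of
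$\bar M$ and $\bar b$. Apply step~2 once more, with Khachiyan's
algorithm. The result is a sentence of $\CLogic^{2k}$ of size
$n^{O(k)}$. By Lemma~\ref{lem:refinement}, it holds in exactly the
structures that $P$ accepts.
\end{proof}

\section{Results and Applications} \label{sec:results}

We first derive the theorem of~\cite{ADO}, and then note what the
proof gives at larger sizes.

\subsection{Equivalence of Models}

Let $\cls$ be a class of finite $L$-structures, and let $\cls_n$
consist of its members with $n$ elements. The least sizes of an
$L$-symmetric threshold circuit and of an $L$-symmetric LP lift that
recognize $\cls_n$ are denoted by $\symcirc(n)$ and $\symlp(n)$. The
\emph{counting width} $\vars(n)$ is the least $k$ for which a sentence
of $\CLogic^k$ defines $\cls_n$ among structures with $n$ elements.
The \emph{counting size-width} $\sizevars(n)$ is the least $k$ for
which such a sentence of size at most $n^k$ exists.

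\begin{theorem}[Theorem~1 in~\cite{ADO}] \label{thm:main}
Suppose there is an $\epsilon>0$ with
$\symlp(n)\leq2^{n^{1-\epsilon}}$ for all large $n$. Then
\begin{enumerate}\itemsep=0pt
\item $\symcirc(n)^{\Omega(1)}\leq\symlp(n)\leq\symcirc(n)^{O(1)}$,
\item $\Omega(\sizevars(n))\leq\log(\symlp(n))/\log(n)\leq
O(\sizevars(n))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both items follow from the chain
\[
\symlp(n)\;\leq\;\symcirc(n)^{O(1)}\;\leq\;n^{O(\sizevars(n))}
\;\leq\;\symlp(n)^{O(1)} .
\]
The first inequality is Lemma~\ref{lem:circuits}, since
$|L(n)|=n^{O(1)}$ and $\symcirc(n)\geq n$.

The second is the usual evaluation of a sentence by a circuit. Let
$\theta\in\CLogic^k$ have size at most $n^k$. Take a gate
$(\psi,\alpha)$ for each subformula $\psi$ and each assignment
$\alpha\in[n]^k$. Atoms become inputs or constants, and connectives
become NOT and AND gates. The gate
$(\exists^{\geq m}\zeta\,\psi,\alpha)$ applies $\THR_{n,m}$ to the $n$
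gates $(\psi,\alpha')$ where $\alpha'$ agrees with $\alpha$ off
$\zeta$. The output is the AND of all gates $(\theta,\alpha)$. This
circuit has size $n^{O(k)}$, and the maps
$(\psi,\alpha)\mapsto(\psi,\pi\alpha)$ show that it is $L$-symmetric.

For the third, let $s=\symlp(n)$. For large $n$ we have
$n\leq s\leq2^{n/256}$ and $\log n-\log\log s\geq\epsilon\log n$. So
Lemma~\ref{lem:logic} applies with $k=O(\log s/\log n)$, and it gives
$\sizevars(n)=O(k)$.
\end{proof}

\subsection{Bounds at All Sizes}

The exponential lower bounds of~\cite{ADO}, such as the one for
Hamiltonicity, combine linear lower bounds on counting width with the
following implication. Our proof gives it as well.

\begin{corollary}
For every class $\cls$, both $\symlp(n)$ and $\symcirc(n)$ are at
least $2^{\Omega(\vars(n))}$.
\end{corollary}

\begin{proof}
Let $s=\symlp(n)$. If $s\leq2^{n/256}$, then $\vars(n)\leq2\log s$ by
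Lemma~\ref{lem:logic} and~\eqref{eq:parameters}. Otherwise
$\vars(n)\leq n<256\log s$, because $n$ variables suffice to describe
any structure with $n$ elements. For circuits, apply
Lemma~\ref{lem:circuits}.
\end{proof}

Subsection~\ref{sec:refinement} uses no group theory. If the target is
a circuit, we can therefore skip the supports, and the first item of
Theorem~\ref{thm:main} then needs no assumption on growth.

\begin{corollary}
Let $G$ be any group acting on $U$. A set recognized by a
$G$-symmetric LP lift of size $s$ is recognized by a $G$-symmetric
threshold circuit of size $s^{O(1)}$.
\end{corollary}

\begin{proof}
Turn the lift into a system as at the start of
Section~\ref{sec:logic}, with $G$ in the role of $\Sym_n$.
Evaluate~\eqref{eq:first}--\eqref{eq:last} directly with $J=I$, and
then run Khachiyan's algorithm. Every intermediate quantity has at
most two indices from $I$ or $U$. It comes from earlier quantities by
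a polynomial-time function or by a sum over one index. For a function,
give each choice of indices its own copy of one Boolean circuit, with
the entries of the system supplied as constants. For a sum,
use~\eqref{eq:sum}, replacing each counting quantifier by a threshold
gate that reads bit $h$ of every summand. The circuit has polynomial
size. An automorphism of the system moves the gates along with their
indices, and this preserves wires and constants.
\end{proof}

\section{Concluding Remarks} \label{sec:concluding}

The proof separates the roles of convexity, symmetry and efficient
computation. In the translation to logic, convexity appears only as
the averaging in Lemma~\ref{lem:folding}. Lemma~\ref{lem:supports}
alone determines the number of variables. Khachiyan's theorem is
needed only for the size of the sentence, since any Boolean function
of the bits of $\bar M$ and $\bar b$ can be expressed without further
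variables.

Like the translation in~\cite{ADO}, ours is not uniform. The orbits of
$\Gamma_0$ and the action of $\Sym_n$ on them are built into the
sentence, and we do not know how to find them in polynomial time from
the LP. The question raised in~\cite{ADO}, whether the equivalence has
a uniform version, is not addressed by this proof.

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{AD}
M.~Anderson and A.~Dawar.
On symmetric circuits and fixed-point logics.
\emph{Theory of Computing Systems}, 60(3):521--551, 2017.

\bibitem{ADH}
M.~Anderson, A.~Dawar, and B.~Holm.
Solving linear programs without breaking abstractions.
\emph{Journal of the ACM}, 62(6):48:1--48:26, 2015.

\bibitem{AB}
S.~Arora and B.~Barak.
\emph{Computational Complexity: A Modern Approach}.
Cambridge University Press, 2009.

\bibitem{ADO}
A.~Atserias, A.~Dawar, and J.~Ochremiak.
On the power of symmetric linear programs.
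arXiv:1901.07825, 2019. Also in \emph{LICS 2019} and
\emph{Journal of the ACM}, 68(4), 2021.

\bibitem{Balas}
E.~Balas.
Disjunctive programming: properties of the convex hull of feasible
points.
\emph{Discrete Applied Mathematics}, 89:3--44, 1998.

\bibitem{Chen}
Z.~Chen, J.~Liu, X.~Wang, J.~Lu, and W.~Yin.
On representing linear programs by graph neural networks.
arXiv:2209.12288, 2022.

\bibitem{DW}
A.~Dawar and G.~Wilsenach.
Lower bounds for symmetric circuits for the determinant.
arXiv:2107.10986, 2021.

\bibitem{DM}
J.~D. Dixon and B.~Mortimer.
\emph{Permutation Groups}.
Springer, 1996.

\bibitem{GKMS}
M.~Grohe, K.~Kersting, M.~Mladenov, and E.~Selman.
Dimension reduction via colour refinement.
In \emph{ESA 2014}. arXiv:1307.5697.

\bibitem{IL}
N.~Immerman and E.~Lander.
Describing graphs: a first-order approach to graph canonization.
In \emph{Complexity Theory Retrospective}, pages 59--81. Springer,
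1990.

\bibitem{Khachiyan}
L.~G. Khachiyan.
A polynomial algorithm in linear programming.
\emph{Doklady Akademii Nauk SSSR}, 244:1093--1096, 1979.

\bibitem{Liebeck}
M.~W. Liebeck.
On graphs whose full automorphism group is an alternating group or a
finite classical group.
\emph{Proceedings of the London Mathematical Society}, 47:337--362,
1983.

\bibitem{Otto}
M.~Otto.
\emph{Bounded Variable Logics and Counting}.
Springer, 1997.

\bibitem{Schrijver}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}.
Wiley, 1986.

\bibitem{SA}
H.~D. Sherali and W.~P. Adams.
A hierarchy of relaxations between the continuous and convex hull
representations for zero-one programming problems.
\emph{SIAM Journal on Discrete Mathematics}, 3(3):411--430, 1990.

\bibitem{Yannakakis}
M.~Yannakakis.
Expressing combinatorial optimization problems by linear programs.
\emph{Journal of Computer and System Sciences}, 43(3):441--466, 1991.

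\end{thebibliography}

\end{document}
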